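\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\tX{\widetilde{X}}
\def\tC{\widetilde{C}}
\def\bA{\overline{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Delta invariant of general curves]
{Delta invariant of general curves\\ on singularities of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

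\begin{document}

\begin{abstract}
We compute the delta invariant of a general curve germ which meets the exceptional
divisors of a resolved complex singularity with prescribed multiplicities: it is the
Legendre transform of the Hilbert function of the divisorial filtration. The singularity
can have any dimension and need not be rational. We also determine the semigroup of
values, the conductor and the Hilbert--Samuel function of the curve. In particular, we
find the semigroup of a general branch in $\CC^n$ whose coordinates have given orders.
Finally, we show that in dimension at least four these curves are not smoothable,
apart from finitely many types on each resolution.
\end{abstract}

\maketitle

\section{Introduction}
This article studies how the analytic invariants of a reduced curve germ depend on its
position inside an ambient singularity. For plane curves the answer is classical.
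Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi \cite{CLMN} extended it to
curves $C$ on a rational surface singularity, for which they proved
\begin{equation}\label{eq:CLMN}
\delta(C)=\chi(-\ell'_C)-\chi(s_{-[\ell'_C]}).
\end{equation}
The notation is recalled in \ref{ss:surf}. The right hand side involves only the
resolution graph and the intersection numbers of the strict transform $\tC$ with the
exceptional curves.

These data do not determine $\delta(C)$ on arbitrary surfaces, as an example in
\cite{CLMN} shows. In higher dimension the failure occurs even at a smooth point: three
lines through the origin of $\CC^3$ have $\delta=3$ if they are coplanar and $\delta=2$
otherwise. One should therefore ask for the least possible value, which is the one taken
by the general curve. We determine it for all singularities.

\subsection{}
Let $X$ be an irreducible complex algebraic variety of dimension $n\geq 2$, and let
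$0\in X$ be a point with local ring $(\cO,\fm)$. Choose a resolution $\pi:\tX\to X$ such
that $E=\pi^{-1}(0)=\bigcup_vE_v$ is a simple normal crossing divisor. For an effective
cycle $Z=\sum_vz_vE_v$ put
$$\cF(Z)=\{f\in\cO \mid \ord_{E_v}f\geq z_v \text{ for all } v\},\qquad
\fh(Z)=\dim \cO/\cF(Z).$$
Thus $\fh$ is the Hilbert function of the divisorial filtration.

A \emph{type} is a non--empty list $\tau=((v_1,q_1),\dots,(v_r,q_r))$, where the $q_i$ are
positive integers and the indices $v_i$ may repeat. A curve $(C,0)\subset (X,0)$ has
type $\tau$ if it has $r$ branches, and the $i$--th one lifts to an arc which meets
$E_{v_i}$ with multiplicity $q_i$ and meets no other component of $E$. We write
$(Z,\tau)=\sum_iq_iz_{v_i}$; this is the intersection number $(Z,\tC)$. The word
\emph{general} refers to a dense Zariski open condition on a finite jet of the
parametrization, see Definition \ref{def:general}.

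\begin{thm}\label{thm:delta}
The maximum
\begin{equation}\label{eq:delta}
\delta_\tau:=\max_{Z\geq 0}\,\big\{(Z,\tau)-\fh(Z)\big\}
\end{equation}
exists. Every reduced curve $C$ of type $\tau$ has $\delta(C)\geq\delta_\tau$. A general
parametrization of type $\tau$ is the normalization of a reduced curve $C$ with
$\delta(C)=\delta_\tau$.
\end{thm}

The inequality is elementary. The point of the theorem is that a general curve
satisfies no conditions beyond those forced by the filtration. On a rational surface
\eqref{eq:delta} reduces to the right hand side of \eqref{eq:CLMN}.

\subsection{}
The filtration governs the finer invariants too. Let $\NN=\{0,1,\dots\}$. For
$m\in\NN^r$ let $H_C(m)$ be the codimension in $\cO_{C,0}$ of the ideal of functions
having order at least $m_i$ on the $i$--th branch for all $i$. This function determines the
semigroup of values of $C$, see \ref{ss:curves}. For $\ell\in\NN^r$ put
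$|\ell|=\sum_i\ell_i$ and
$$\fh^\tau(\ell)=\dim\,\cO/\{f\mid q_i\ord_{E_{v_i}}f\geq\ell_i \text{ for all } i\}.$$

\begin{thm}\label{thm:fine}
Let $C$ be a general curve of type $\tau$, and let $\overline{\cO}_{C,0}$ be the
normalization of $\cO_{C,0}$.
\begin{enumerate}
\item For every $m\in\NN^r$,
$$H_C(m)=\min_{0\leq\ell\leq m}\big\{\fh^\tau(\ell)+|m|-|\ell|\big\}.$$
\item Among the cycles realizing the maximum \eqref{eq:delta} there is a least one,
$Z_\tau=\sum_vz_vE_v$. The conductor of $C$ has order $q_iz_{v_i}$ on the $i$--th branch,
and its preimage in $\cO$ is $\cF(Z_\tau)$.
\item Fix a nonzero ideal $I\subset\cO$. Then, for general $C$,
$$\dim\overline{\cO}_{C,0}/I\cO_{C,0}
=\max_{Z\geq0}\big\{(Z,\tau)-\dim I/(I\cap\cF(Z))\big\}.$$
\end{enumerate}
\end{thm}

By part (2), all general curves of a given type have the same conductor subscheme in $X$.
So $\cF(Z_\tau)$ plays, in any codimension, the role of the adjoint ideal of a plane
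curve. Part (3) with $I=\fm^k$ gives the Hilbert--Samuel function.

The case of one branch in affine space deserves a separate statement.

\begin{cor}\label{cor:Cn}
Let $a_1,\dots,a_n$ be positive integers, $n\geq2$. List the numbers
$\sum_j\alpha_ja_j$, $\alpha\in\NN^n$, with repetitions, as $w_0\leq w_1\leq w_2\leq\cdots$.
Then the branch parametrized by general power series of orders $a_1,\dots,a_n$ has
semigroup $\{s_0<s_1<\cdots\}$ and delta invariant given by
$$s_0=0,\qquad s_j=\max\{w_j,\ s_{j-1}+1\},\qquad \delta=\max_j\,(w_j-j).$$
\end{cor}

These generic semigroups arose in the work of Cotterill, Lima and Martins \cite{CLM} on
Severi varieties. Cotterill, Kaplan and Vieira Costa \cite{CKV} obtained bounds and
approximations for $n=3$, and left the exact determination open. For the orders
$(2k,2k+2,2k+4)$, for instance, their bounds on $\delta$ grow like $k^{3/2}$ and $k^2$;
we will see in \ref{ss:toric} that the first is asymptotically exact. For $n=2$ the delta
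invariant is known for arbitrary supports of the two series, by Esterov, Statnik and
Voorhaar \cite{ESV}.

\subsection{}
Both theorems are deduced from an interpolation statement, in which no singularity
appears.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth complex variety, $E=\bigcup_vE_v$ a simple normal crossing divisor on
it, and $V$ a finite dimensional space of sections of a line bundle. Fix a type $\tau$
and $m\in\NN^r$. For $\ell\in\NN^r$ let $\fh^\tau_V(\ell)$ be the codimension of
$\{f\in V\mid q_i\ord_{E_{v_i}}f\geq\ell_i \text{ for all } i\}$. If
$(\gamma_1,\dots,\gamma_r)$ are general arcs of type $\tau$, then the conditions
$\ord_t\gamma_i^*f\geq m_i$, $1\leq i\leq r$, define a subspace of $V$ of codimension
$$\min_{0\leq\ell\leq m}\big\{\fh^\tau_V(\ell)+|m|-|\ell|\big\}.$$
\end{thm}

The closest earlier result is due to Nagy and N\'emethi \cite{NN}. They computed the
dimension of the image of the Abel map of a normal surface singularity with rational
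homology sphere link. In terms of $2$--forms, their formula is the case $\dim Y=2$,
$q_i=1$ of Theorem \ref{thm:main} for sections of $\Omega^2_{\tX}(Z)$, and they treat
twisted Abel maps as well. The shape of the formula, and the reduction to an index at
which all neighbouring values agree, already appear there. Their argument uses the Picard
group and Laufer's duality, and so depends on curves being divisors. Another precedent is
the theorem of Ciliberto and Miranda \cite{CM} that general curvilinear schemes, not tied
to any divisor, have maximal rank.

Our proof differentiates a moving linear subspace, as in Terracini's lemma. It rests on
the fact that the first order deformations of an arc of given type form a
$\CC[[t]]$--module. This forces the subspace attached to a gap of the semigroup to be
independent of the arc (Proposition \ref{prop:rigid}).

\subsection{}\label{ss:introdef}
We also consider deformations of $C$ as an abstract curve. Fix a germ of a generically
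finite morphism $p:(X,0)\to(\CC^n,0)$. Let $k_v$ be the order of the Jacobian of
$p\circ\pi$ along $E_v$, and put $a(\tau)=\sum_iq_i(k_{v_i}+1)$. Let $e$ be the embedding
dimension of $(X,0)$.

\begin{thm}\label{thm:smooth}
Assume $n\geq4$ and $\delta_\tau>0$, and let $C$ be a general curve of type $\tau$. On
every nearby fibre of every deformation of $C$, the delta invariants of the singular
points add up to at least
$$\frac{(n-3)\,\delta_\tau-a(\tau)+n+r}{e-3}.$$
This number is positive for all but finitely many types on $\tX$, and then $C$ is not
smoothable.
\end{thm}

For example, a general branch of multiplicity at least $61$ in $\CC^4$ is not smoothable.
The hypothesis $n\geq4$ is necessary, since all reduced curves in $\CC^3$ are smoothable
\cite{Schaps}. The method is Mumford's count of moduli \cite{Mumford}, which Pinkham
\cite{Pinkham} and Greuel \cite{Greuel} applied to unions of lines; see \cite{Stevens} for
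a recent account and further examples.

\subsection{}
Section \ref{s:prel} fixes the notation for arcs and curves. Section \ref{s:exp} contains
the elementary bounds. Theorems \ref{thm:main}, \ref{thm:delta} and \ref{thm:fine} are
proved in Section \ref{s:main}. In Section \ref{s:ex} we evaluate the formula for several
classes of singularities and find its asymptotic form. Section \ref{s:def} is devoted to
Theorem \ref{thm:smooth}.

\section{Preliminaries}\label{s:prel}

We order $\NN^r$ coordinatewise and denote its standard basis by $e_1,\dots,e_r$.

\subsection{Arcs of a given type}\label{ss:arcs}
Let $(Y,E)$ be as in Theorem \ref{thm:main}, with $\dim Y=n$, and let $E_v^\circ$ be the
complement in $E_v$ of the other components. A \emph{multi--arc of type $\tau$} is a tuple
$\gamma=(\gamma_1,\dots,\gamma_r)$ of morphisms $\gamma_i:\Spec\CC[[t]]\to Y$ such that
$\gamma_i(0)\in E^\circ_{v_i}$ and a local equation of $E$ has order $q_i$ along
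$\gamma_i$. In local analytic coordinates $(u,y_2,\dots,y_n)$ with $E=\{u=0\}$ this means
\begin{equation}\label{eq:arc}
\gamma_i=\big(t^{q_i}\varepsilon(t),\,y_2(t),\dots,y_n(t)\big),\qquad \varepsilon(0)\neq0.
\end{equation}
These are the contact loci of \cite{ELM}. For $N>\max_i q_i$ let $J_N$ be the set of
truncations modulo $t^N$ of multi--arcs of type $\tau$. By \eqref{eq:arc} it is fibred
over $\prod_iE^\circ_{v_i}$, with fibre a product of $(\CC^*)^r$ and an affine space. So
$J_N$ is a smooth irreducible variety.

\begin{dfn}\label{def:general}
A statement holds for \emph{general} $\gamma$ if there are $N$ and a dense Zariski open
set $U\subset J_N$ such that it holds for every $\gamma$ whose truncation lies in $U$.
\end{dfn}

The truncation maps between the $J_N$ are surjective, so finitely many such conditions
can be imposed together. Every jet is the truncation of a convergent multi--arc.

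Set $\Theta_i=\gamma_i^*T_Y(-\log E)$. It is the free $\CC[[t]]$--module with basis
$t^{q_i}\partial_u,\partial_{y_2},\dots,\partial_{y_n}$. For $\xi\in\Theta_i$ and small
$s\in\CC$, the arc $\gamma_i+s\xi$, formed in the coordinates above, is again of the form
\eqref{eq:arc}. Keeping the other arcs fixed, we get a path in $J_N$. The velocities of
these paths, for all $i$ and $\xi$, span the tangent space of $J_N$. For a function $f$
holomorphic near $\gamma_i(0)$ one has
\begin{equation}\label{eq:chain}
\frac{d}{ds}\Big|_{s=0}(\gamma_i+s\xi)^*f=df(\xi)\in\CC[[t]],
\end{equation}
and the map $\xi\mapsto df(\xi)$ is $\CC[[t]]$--linear.

\subsection{Two filtrations}\label{ss:filt}
Let $V$ be as in Theorem \ref{thm:main}. For $\ell\in\NN^r$ consider
\begin{align*}
F(\ell)&=\{f\in V\mid q_i\ord_{E_{v_i}}f\geq\ell_i\text{ for all }i\},
&\fh^\tau_V(\ell)&=\dim V/F(\ell),\\
K_\gamma(\ell)&=\{f\in V\mid \ord_t\gamma_i^*f\geq\ell_i\text{ for all }i\},
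&H_{V,\gamma}(\ell)&=\dim V/K_\gamma(\ell).
\end{align*}
We have $\ord_t\gamma_i^*f\geq q_i\ord_{E_{v_i}}f$, so $F(\ell)\subset K_\gamma(\ell)$.
For a \emph{fixed} $f\neq0$ these orders are equal when $\gamma$ is general.

The number $H_{V,\gamma}(\ell)$ is the rank of a linear map which depends algebraically on
a jet of $\gamma$. Hence it takes its maximal value for general $\gamma$. We call this
value $H_V(\ell)$.

We use the same notation when $Y=\tX$ and $V$ is an ideal $I\subset\cO$. In this case
$I/F(m)$ is finite dimensional for every $m$. A finite dimensional subspace of $I$ mapping
onto $I/F(m)$ consists of functions regular on a common neighbourhood of $E$, and gives the
same numbers as $I$ at all $\ell\leq m$. Thus Theorem \ref{thm:main}, once proved, applies
to ideals as well.

\subsection{The curve defined by a multi--arc}\label{ss:curves}
Let $Y=\tX$. Put $\bA=\prod_{i=1}^r\CC[[t]]$ and $t^m=(t^{m_1},\dots,t^{m_r})$. Let
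$A_\gamma\subset\bA$ be the image of the completion of $\cO$ under $(\pi\circ\gamma)^*$.
The map $\pi\circ\gamma$ is the normalization of a reduced curve $C$ with $r$ branches
exactly when $\bA/A_\gamma$ is finite dimensional. Then $A_\gamma$ is the completed local
ring of $C$, we have $\delta(C)=\dim\bA/A_\gamma$, and $H_C=H_{\cO,\gamma}$. These are the
curves of type $\tau$.

For any $\gamma$ and any ideal $I$, the images of $I$ and of $IA_\gamma$ in $\bA/t^m\bA$
coincide. Therefore
\begin{equation}\label{eq:coker}
|m|-H_{I,\gamma}(m)=\dim\,\bA/(IA_\gamma+t^m\bA).
\end{equation}
If $t^c\bA$ is the conductor of $C$, it follows that
\begin{equation}\label{eq:cond}
|m|-H_C(m)\leq\delta(C),\quad\text{with equality if and only if } m\geq c.
\end{equation}
A complex vector space is not a finite union of proper subspaces. So $m$ belongs to the
semigroup of values of $C$ if and only if $H_C(m+e_i)>H_C(m)$ for every $i$.

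\section{The expected Hilbert function and delta invariant}\label{s:exp}

\subsection{The bound valid for all arcs}

\begin{lemma}\label{lem:easy}
For every $\gamma$ of type $\tau$ and all $0\leq\ell\leq m$,
$$H_{V,\gamma}(m)\leq H_{V,\gamma}(\ell)+|m|-|\ell|\leq\fh^\tau_V(\ell)+|m|-|\ell|.$$
\end{lemma}

\begin{proof}
The subspace $K_\gamma(m)$ is cut out in $K_\gamma(\ell)$ by $|m|-|\ell|$ linear equations,
and $F(\ell)\subset K_\gamma(\ell)$.
\end{proof}

\subsection{Growth of the Hilbert function}
For a nonzero ideal $I\subset\cO$ write $\fh_I(Z)=\dim I/(I\cap\cF(Z))$. We set
$x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:growth}
For each $v$ there is $\epsilon_v>0$ such that
$\fh_I(Z)\geq\epsilon_v\,(z_v-\ord_{E_v}g)_+^n$ for every $Z\geq0$ and every nonzero
$g\in I$.
\end{lemma}

\begin{proof}
Choose $n-1$ rational functions whose restrictions to $E_v$ form a transcendence basis of
its function field. Write them as $f_2/f_1,\dots,f_n/f_1$ with $f_j\in\fm$. All the $f_j$
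have the same order $w\geq1$ along $E_v$. If $P$ is a nonzero polynomial whose lowest
terms have degree $k$, then $P(f_1,\dots,f_n)$ has order exactly $kw$. Hence the elements
$gf^\alpha$ with $|\alpha|<x:=(z_v-\ord_{E_v}g)_+/w$ are linearly independent modulo
$\cF(Z)$. There are at least $x^n/n!$ of them.
\end{proof}

\subsection{From multi--indices to cycles}\label{ss:cycles}
For $Z\geq0$ put $\ell(Z)=(q_iz_{v_i})_i$, so that $|\ell(Z)|=(Z,\tau)$. For
$\ell\in\NN^r$ let $Z(\ell)$ be the least effective cycle with $\ell(Z(\ell))\geq\ell$.
The definitions give
\begin{equation}\label{eq:compare}
\fh^\tau_I(\ell(Z))\leq\fh_I(Z),\qquad
\fh^\tau_I(\ell)=\fh_I(Z(\ell)),\qquad |\ell|\leq(Z(\ell),\tau).
\end{equation}

\begin{lemma}\label{lem:max}
The maxima
$$\max_{Z\geq0}\{(Z,\tau)-\fh_I(Z)\}\qquad\text{and}\qquad
\max_{\ell\in\NN^r}\{|\ell|-\fh^\tau_I(\ell)\}$$
exist and have a common value $d_I$. If $Z$ realizes the first, then $\ell(Z)$ realizes
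the second. If $\ell$ realizes the second, then $Z(\ell)$ realizes the first and
$\ell=\ell(Z(\ell))$.
\end{lemma}

\begin{proof}
The first maximum exists by Lemma \ref{lem:growth}, because $n\geq2$. The other assertions
follow from \eqref{eq:compare}.
\end{proof}

In particular $d_\cO=\delta_\tau$.

\section{The Main Theorem}\label{s:main}

The following rigidity statement is the key step. For one branch, its hypothesis says that
$\ell=0$ or that $\ell-1$ is not the order of any element of $V$ along a general arc.

\begin{prop}\label{prop:rigid}
Let $V$ be as in Theorem \ref{thm:main}. Suppose that $\ell\in\NN^r$ satisfies
$H_V(\ell-e_i)=H_V(\ell)$ for every $i$ with $\ell_i>0$. Then $K_\gamma(\ell)=F(\ell)$ for
general $\gamma$.
\end{prop}

\begin{proof}
Take $N$ larger than all $\ell_i$ and $q_i$. Let $U\subset J_N$ be the dense Zariski open
set on which $H_{V,\gamma}(\ell')=H_V(\ell')$ for all $\ell'\leq\ell$. It is a connected
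complex manifold. The spaces $K_\gamma(\ell)$ form a holomorphic subbundle of
$U\times V$. By hypothesis,
\begin{equation}\label{eq:gap}
K_\gamma(\ell-e_i)=K_\gamma(\ell)\qquad(\gamma\in U,\ \ell_i>0).
\end{equation}
We show that this subbundle is constant.

Fix a multi--arc $\gamma$ with jet in $U$, an element $f\in K_\gamma(\ell)$ and an index
$i$. Trivialize the line bundle near the points $\gamma_j(0)$. Given $\xi\in\Theta_i$, let
$\gamma^s$ be obtained from $\gamma$ by replacing $\gamma_i$ with $\gamma_i+s\xi$. For
small $s$ its jet stays in $U$. So there is a holomorphic path
$f_s\in K_{\gamma^s}(\ell)$ with $f_0=f$. Let $g\in V$ be the derivative at $s=0$ of any
such path. We differentiate the congruences $(\gamma^s_j)^*f_s\equiv0\pmod{t^{\ell_j}}$
and use \eqref{eq:chain}. This gives
\begin{equation}\label{eq:diff}
\gamma_j^*g\equiv0\pmod{t^{\ell_j}}\quad(j\neq i),\qquad
\gamma_i^*g\equiv-df(\xi)\pmod{t^{\ell_i}}.
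\end{equation}

The set $df(\Theta_i)$ is an ideal of $\CC[[t]]$. Suppose it is not contained in
$(t^{\ell_i})$. Then $\ell_i>0$, and we can choose $\xi$ with $df(\xi)=t^{\ell_i-1}$. By
\eqref{eq:diff} the corresponding $g$ lies in $K_\gamma(\ell-e_i)$ but not in
$K_\gamma(\ell)$. This contradicts \eqref{eq:gap}.

Hence $df(\Theta_i)\subset(t^{\ell_i})$, and \eqref{eq:diff} shows that
$g\in K_\gamma(\ell)$ for every $\xi$. This holds for all $\gamma$, $f$ and $i$. It says
that the map $\gamma\mapsto K_\gamma(\ell)$, from $U$ to the Grassmannian of $V$, has zero
differential. As $U$ is connected, $K_\gamma(\ell)$ is a fixed subspace $K\supset F(\ell)$.

Finally, let $0\neq f\in K$. By \ref{ss:filt} there is $\gamma$ with jet in $U$ such that
$\ord_t\gamma_i^*f=q_i\ord_{E_{v_i}}f$ for all $i$. Since $f\in K_\gamma(\ell)$, we get
$f\in F(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
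By Lemma \ref{lem:easy}, $H_V(m)$ is at most the stated minimum. For the converse, consider
the indices $0\leq\ell\leq m$ such that
\begin{equation}\label{eq:tight}
H_V(m)=H_V(\ell)+|m|-|\ell|.
\end{equation}
One of them is $\ell=m$. Choose a minimal one. If $\ell_i>0$, then
$H_V(\ell)-H_V(\ell-e_i)$ is $0$ or $1$. It cannot be $1$, for then $\ell-e_i$ would
satisfy \eqref{eq:tight} too. So Proposition \ref{prop:rigid} applies and gives
$H_V(\ell)=\fh_V^\tau(\ell)$. Substituting in \eqref{eq:tight} finishes the proof.
\end{proof}

Theorem \ref{thm:main} treats one $m$ at a time. For ideals, a single open condition works
for all $m$.

\begin{prop}\label{prop:ideal}
Let $I\subset\cO$ be a nonzero ideal. For general $\gamma$ one has
$\dim\bA/IA_\gamma=d_I$, and
\begin{equation}\label{eq:allm}
|m|-H_{I,\gamma}(m)=\max_{0\leq\ell\leq m}\{|\ell|-\fh^\tau_I(\ell)\}
\qquad\text{for all } m\in\NN^r.
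\end{equation}
\end{prop}

\begin{proof}
Choose $b\in\NN^r$ with $|b|-\fh^\tau_I(b)=d_I$. Choose $0\neq x\in\fm$ and put
$\mu_i=q_i\ord_{E_{v_i}}x\geq1$. For general $\gamma$ we have $x\bA=t^\mu\bA$, and by
Theorem \ref{thm:main} the identity \eqref{eq:allm} holds for the finitely many
$m\leq b+\mu$. Fix such a $\gamma$ and write $M=IA_\gamma$.

By \eqref{eq:coker}, both $M+t^b\bA$ and its subspace $M+xt^b\bA$ have codimension $d_I$
in $\bA$. So they are equal, and $Q=(M+t^b\bA)/M$ satisfies $Q=xQ$. Since $\bA$ is a
finite $\CC[[x]]$--module, so is $Q$, and $Q=0$ by Nakayama's lemma. Thus
$t^b\bA\subset M$ and $\dim\bA/M=d_I$.

Now let $m$ be arbitrary, and let $m'$ be the coordinatewise minimum of $m$ and $b$. Then
$M+t^m\bA=M+t^{m'}\bA$. By \eqref{eq:coker},
$$|m|-H_{I,\gamma}(m)=\max_{\ell\leq m'}\{|\ell|-\fh^\tau_I(\ell)\}
\leq\max_{\ell\leq m}\{|\ell|-\fh^\tau_I(\ell)\}.$$
The opposite inequality is Lemma \ref{lem:easy}.
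\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:delta} and \ref{thm:fine}]
For any curve of type $\tau$ and any $\ell$, we have
$\delta(C)\geq|\ell|-H_C(\ell)\geq|\ell|-\fh^\tau(\ell)$ by \eqref{eq:cond}. So
$\delta(C)\geq\delta_\tau$ by Lemma \ref{lem:max}. Proposition \ref{prop:ideal} with
$I=\cO$ gives the rest of Theorem \ref{thm:delta} and part (1) of Theorem \ref{thm:fine}.
With arbitrary $I$ it gives part (3).

For part (2), call $\ell$ \emph{optimal} if $|\ell|-\fh^\tau(\ell)=\delta_\tau$, and let
$t^c\bA$ be the conductor of $C$. By \eqref{eq:cond} and \eqref{eq:allm}, we have
$m\geq c$ if and only if $m\geq\ell$ for some optimal $\ell$. Hence $c$ is the least
optimal index. By Lemma \ref{lem:max}, the cycle $Z_\tau:=Z(c)$ realizes \eqref{eq:delta}
and $c=\ell(Z_\tau)$. Any other cycle $Z$ realizing \eqref{eq:delta} has $\ell(Z)\geq c$,
so $Z\geq Z_\tau$. The preimage of the conductor in $\cO$ is $K_\gamma(c)$. It contains
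$\cF(Z_\tau)$, and both ideals have colength $|c|-\delta_\tau$. So they coincide.
\end{proof}

\begin{rem}
(a) The number $\delta_\tau$ depends only on the intersection numbers $(E_v,\tau)$. It
does not depend on how they are distributed among the branches.

(b) Characteristic zero is used when we conclude that a map with zero differential is
constant. In characteristic $p$, take $E=\{u=0\}$ in the $(u,y)$--plane,
$V=\langle1,y^p\rangle$, $r=1$ and $m=2$. The codimension is then $1$, while the formula
of Theorem \ref{thm:main} gives $2$.
\end{rem}

\section{Examples and explicit formulae}\label{s:ex}

In general $\fh$ is an analytic invariant of $(X,0)$. Whenever it is given by discrete
data, so are the invariants of the general curve.

\subsection{Branches}
Let $r=1$. Let $w_0\leq w_1\leq\cdots$ be the sequence in which $k$ occurs
$\fh^\tau(k+1)-\fh^\tau(k)$ times, and let $s_0<s_1<\cdots$ be the semigroup of a general
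branch of type $\tau$.

\begin{prop}\label{prop:branch}
One has $s_j=\max_{i\leq j}(w_i+j-i)$ and $\delta_\tau=\max_j(w_j-j)$. In particular,
$s_j=\max\{w_j,s_{j-1}+1\}$ for $j\geq1$.
\end{prop}

\begin{proof}
Both $s_j$ and $\max_{i\leq j}(w_i+j-i)$ are at least $j$. Let $m\geq j$. Then
$s_j\geq m$ means $H_C(m)\leq j$. By Theorem \ref{thm:fine}(1), this holds if and only if
$\fh^\tau(\ell)\leq j-m+\ell$ for some $\ell$ with $m-j\leq\ell\leq m$. Put $i=j-m+\ell$,
which ranges over $0,\dots,j$. The inequality $\fh^\tau(\ell)\leq i$ means $w_i\geq\ell$,
that is, $w_i+j-i\geq m$. This proves the first formula. The second follows because
$s_j-j=\delta_\tau$ for large $j$.
\end{proof}

\subsection{Toric germs and affine space}\label{ss:toric}
Let $X=\Spec\CC[\Lambda]$, where $\Lambda\subset\ZZ^n$ is a finitely generated monoid with
no nonzero units which generates $\ZZ^n$ as a group. Let $0$ be the torus fixed point. Let
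$a^{(1)},\dots,a^{(r)}$ be integral linear forms, positive on $\Lambda\setminus\{0\}$, and
write $a^{(i)}$ as $q_i$ times a primitive vector. Choose a toric resolution, with
$\pi^{-1}(0)$ a divisor, whose fan contains the rays of these vectors. Let $E_{v_i}$ be
the corresponding divisors. The arcs with contact $q_i$ at a point of the open orbit of
$E_{v_i}$ are the arcs $t^{a^{(i)}}u_i(t)$, where $u_i$ is a $\CC[[t]]$--point of the
torus. The filtration is monomial. So for general $u_1,\dots,u_r$,
$$\delta=\max_{\ell\in\NN^r}\Big\{|\ell|-\#\{\alpha\in\Lambda\mid
\langle a^{(i)},\alpha\rangle<\ell_i\text{ for some }i\}\Big\}.$$
For $\Lambda=\NN^n$ and $r=1$, the sequence $(w_j)$ lists the weights of the monomials.
Thus Proposition \ref{prop:branch} proves Corollary \ref{cor:Cn}.

\begin{exam}
For the orders $(8,10,12)$ the two sequences begin as follows.
$$\begin{array}{c|ccccccccccccccc}
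w_j&0&8&10&12&16&18&20&20&22&24&24&26&28&28&30\\ \hline
s_j&0&8&10&12&16&18&20&21&22&24&25&26&28&29&30
\end{array}$$
Every even number from $28$ on occurs at least twice among the $w_j$. Hence the conductor
is $28$ and $\delta=16$.
\end{exam}

\begin{cor}
In the situation of Corollary \ref{cor:Cn},
$$D-\sum_ja_j\ \leq\ \delta\ \leq\ D,\qquad\text{where}\quad
D=\frac{n-1}{n}\,\big((n-1)!\,a_1\cdots a_n\big)^{1/(n-1)}.$$
\end{cor}

\begin{proof}
For real $x\geq0$ let $\nu(x)$ be the number of $\alpha\in\NN^n$ with
$\langle a,\alpha\rangle<x$. Then $\delta=\max_{x\geq0}(x-\nu(x))$. Put
$P(x)=x^n/(n!\,a_1\cdots a_n)$. Comparing unit cubes with simplices gives
$P(x)\leq\nu(x)\leq P(x+\sum_ja_j)$. The maximum of $x-P(x)$ on $x\geq0$ equals $D$,
which proves the upper bound. It is attained at $x_0=nD/(n-1)$. For the lower bound take
$x=x_0-\sum_ja_j$; if this is negative, then so is $D-\sum_ja_j$.
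\end{proof}

For the orders $(2k,2k+2,2k+4)$ we obtain $\delta=\frac83k^{3/2}+O(k)$. So the lower bound
of \cite{CKV} is asymptotically sharp, in line with the expectation stated there.

\subsection{Germs with integral tangent cone}\label{ss:cone}
Assume that $\bigoplus_k\fm^k/\fm^{k+1}$ is a domain, and put $b_k=\dim\fm^k/\fm^{k+1}$.
This sequence is non--decreasing. The $\fm$--adic order is a divisorial valuation, and we
choose $\pi$ so that it equals $\ord_{E_v}$ for some $v$. Let all $v_i$ be equal to $v$.
The general curve of type $\tau$ then has branches of multiplicities $q_1,\dots,q_r$. Put
$q=\sum_iq_i$. Theorem \ref{thm:fine}(3) gives
$$\dim\overline{\cO}_{C,0}/\fm^k\cO_{C,0}=kq+\sum_{j\geq k}(q-b_j)_+.$$
Consequently, with $\fm_C$ the maximal ideal of $\cO_{C,0}$,
$$\delta(C)=\sum_{k\geq0}(q-b_k)_+,\qquad \dim\fm_C^k/\fm_C^{k+1}=\min\{q,b_k\}.$$
For $X=\CC^n$ these are the familiar values for $q$ general lines, cf.\
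\cite{Greuel,Stevens}. They hold equally for one general branch of multiplicity $q$.

\subsection{Weighted homogeneous germs}
Let $X=\Spec R$ for a graded domain $R=\bigoplus_{k\geq0}R_k$ with $R_0=\CC$, whose degrees
have no common divisor. The grading defines a divisorial valuation $\ord_{E_v}$. If all
$v_i=v$ and $q=\sum_iq_i$, then
$$\delta_\tau=\max_{k\geq0}\Big\{kq-\sum_{j<k}\dim R_j\Big\}.$$
For a complete intersection this depends only on $q$, the weights and the degrees of the
equations.

\subsection{Rational surface singularities}\label{ss:surf}
Let $(X,0)$ be a rational surface singularity. Following \cite{CLMN}, put
$\chi(x)=-(x,x+K_\pi)/2$, where $K_\pi$ is the canonical cycle. Define the rational cycle
$\ell'_C$ by $(\ell'_C,E_v)=-(\tC,E_v)$ for all $v$. Let $s_{-[\ell'_C]}$ be the least
antinef rational cycle which differs from $-\ell'_C$ by an integral cycle.

By rationality $\fh(Z)\leq h^0(\cO_Z)=\chi(Z)$ for $Z\geq0$. Equality holds for antinef
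$Z$, by Lipman's vanishing theorem \cite{Lipman}. Replacing $Z$ by the least antinef cycle
above it does not change $\cF(Z)$ and does not decrease $(Z,\tau)$. So we may replace $\fh$
by $\chi$ in \eqref{eq:delta}:
$$\delta_\tau=\max_{Z\geq0}\{-(Z,\ell'_C)-\chi(Z)\}
=\chi(-\ell'_C)-\min_{Z\geq0}\chi(Z-\ell'_C).$$
The function $\chi$ does not increase along Laufer's computation sequences (see
\cite[\S2]{CLMN}), so the last minimum is attained at an antinef cycle $x=Z-\ell'_C$.
By Lipman's theorem again, $\chi(x)-\chi(s_{-[\ell'_C]})$ is the codimension of
$H^0(\cO_{\tX}(-x))$ in $H^0(\cO_{\tX}(-s_{-[\ell'_C]}))$, hence non--negative. Since
$s_{-[\ell'_C]}\geq-\ell'_C$, the minimum equals $\chi(s_{-[\ell'_C]})$.

This is \eqref{eq:CLMN} for the general curve. That the same value is taken by
\emph{every} curve of the type is the additional feature of rational surfaces proved in
\cite{CLMN}.

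\subsection{The leading term}
The quadratic term of \eqref{eq:CLMN} has an analogue in every dimension. For a real cycle
$Z\geq0$ put $\vol(Z)=\lim_{s\to\infty}n!\,\fh(\lceil sZ\rceil)/s^n$. The limit exists:
by Cutkosky's theorem \cite{Cutkosky}, such limits exist for all graded families of
$\fm$--primary ideals in an analytically unramified local ring. By Lemma \ref{lem:growth}
it is positive for $Z\neq0$. Let $k\tau$ be obtained from $\tau$ by multiplying all $q_i$
by $k$.

\begin{prop}
With the supremum taken over nonzero real cycles $Z\geq0$,
$$\lim_{k\to\infty}\frac{\delta_{k\tau}}{k^{n/(n-1)}}
=\frac{n-1}{n}\Big((n-1)!\,\sup_Z\frac{(Z,\tau)^n}{\vol(Z)}\Big)^{1/(n-1)}.$$
\end{prop}

\begin{proof}
Put $s=k^{1/(n-1)}$ and $\phi_s(Z)=(Z,\tau)-\fh(\lceil sZ\rceil)/s^n$. By \eqref{eq:delta},
$\delta_{k\tau}/s^n=\sup_Z\phi_s(Z)$. The functions $\phi_s$ converge pointwise to
$\phi(Z)=(Z,\tau)-\vol(Z)/n!$. Hence $\liminf_s\sup\phi_s\geq\sup\phi$.

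By Lemma \ref{lem:growth}, $\phi_s$ is negative outside a cube independent of $s$. Fix
$\eta>0$, and let $Z_\eta$ be obtained by rounding the coefficients of $Z$ down to
multiples of $\eta$. As $\fh$ is monotone, $\phi_s(Z)\leq\phi_s(Z_\eta)+\eta\,(E,\tau)$.
The cube contains finitely many cycles $Z_\eta$, so
$\limsup_s\sup\phi_s\leq\sup\phi+\eta\,(E,\tau)$. Thus the limit is $\sup\phi$. Since
$\vol$ is homogeneous of degree $n$, maximizing $\phi$ along each ray gives the formula.
\end{proof}

This expression is a local counterpart of the polar transform of the volume, studied for
curve classes on projective varieties by Lehmann and Xiao \cite{LX}.

\section{Deformations of the general curve}\label{s:def}

We keep the hypotheses of Theorem \ref{thm:smooth}, and write
$$\delta=\delta_\tau,\qquad a=a(\tau),\qquad \Delta=(n-3)\delta-a+n+r.$$

\subsection{The family of local rings}
Choose $N$, and a dense open set $U\subset J_N$, such that Theorems \ref{thm:delta} and
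\ref{thm:fine}(2) hold on $U$ and $t^N\bA\subset A_\gamma$. Put $\bA_N=\bA/t^N\bA$. Then
$\gamma\mapsto A_\gamma/t^N\bA$ is a morphism from $U$ to the Grassmannian of subspaces of
codimension $\delta$ in $\bA_N$. After shrinking $U$, its image is an irreducible locally
closed subvariety $\Sigma$.

\begin{lemma}\label{lem:lower}
$\dim\Sigma\geq n(\delta+1)-a$.
\end{lemma}

\begin{proof}
Consider $\beta:U\to(\bA_N)^n$, $\beta(\gamma)=p\circ\pi\circ\gamma$. By \eqref{eq:chain},
its differential is the reduction modulo $t^N$ of the $\CC[[t]]$--linear maps
$d(p\circ\pi):\Theta_i\to\CC[[t]]^n$. For general $\gamma$, the determinant of the $i$--th
map has order $q_i(k_{v_i}+1)$. So the cokernel of $d\beta$ has dimension at most $a$, and
$\dim\beta(U)\geq nrN-a$.

On the other hand, the $n$ components of $\beta(\gamma)$ lie in the maximal ideal of
$A_\gamma/t^N\bA$, which has dimension $rN-\delta-1$. Hence
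$\dim\beta(U)\leq\dim\Sigma+n(rN-\delta-1)$. The lemma follows from the two inequalities.
\end{proof}

\subsection{Projective curves}
Put $g=\delta+2$. Let $\cM$ be the stack of integral projective curves of arithmetic genus
$g$, of geometric genus at least $2$, and of embedding dimension at most $e$ at each
point. It is open in the algebraic stack of all curves \cite{Stacks}. Its members have
finite automorphism groups, so it is a Deligne--Mumford stack, locally of finite type over
$\CC$.

\begin{lemma}\label{lem:upper}
The locus of curves in $\cM$ with total delta invariant $\delta'$ has dimension at most
$3g-3+(e-3)\delta'$.
\end{lemma}

\begin{proof}
The normalization of such a curve depends on $3(g-\delta')-3$ parameters. A singular point
$x$, with $r_x$ branches and delta invariant $\delta_x$, is specified by $r_x$ points of
the normalization and by a local subalgebra $B$ of codimension $\delta_x$ in
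$(\CC[[t]]/t^{M})^{r_x}$. Here $M=2\delta_x$ suffices. It is enough to show that these
data depend on at most $e\delta_x$ parameters.

The algebra $B$ is generated by $e$ elements of its maximal ideal $\fm_B$. The generating
tuples form a dense open subset of $\fm_B^{\oplus e}$, of dimension
$e(r_xM-\delta_x-1)$. All of them consist of multiples of $t$, and so lie in a space of
dimension $er_x(M-1)$. Therefore $B$ depends on at most $e(\delta_x+1-r_x)$ parameters.
If $r_x\geq2$, then $r_x+e(\delta_x+1-r_x)\leq e\delta_x$. If $r_x=1$, the generators are
multiples of $t^2$, and the count improves to $1+e(\delta_x-1)\leq e\delta_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Choose an irreducible variety $T$, \'etale over the moduli stack $\cM_{2,r}$ of smooth
$r$--pointed curves of genus two, such that the family over $T$ has local parameters along
the marked sections. Then $\dim T=3+r$. Given a point of $T$ and an algebra in $\Sigma$,
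pinch the curve at the marked points according to this algebra. The result is a member of
$\cM$ with one singular point, whose completed local ring is the corresponding $A_\gamma$.
These curves form a flat family, so we get a morphism $\varphi:T\times\Sigma\to\cM$.

An isomorphism between two of these curves lifts to the normalizations. It preserves the
sets of marked points, since $\delta>0$, and carries one subalgebra to the other. Curves of
genus two have finitely many automorphisms, so $\varphi$ has finite fibres. By Lemma
\ref{lem:lower}, the closure $W$ of its image is irreducible of dimension
$$\dim W\geq3+r+n(\delta+1)-a=3g-3+\Delta.$$
For a point $z$ in a dense open subset of $T\times\Sigma$, every irreducible component of
$\cM$ through $\varphi(z)$ contains $W$. So a general curve $C$ of type $\tau$ is the only
singularity of some $G\in\cM$ through which all components have dimension at least
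$3g-3+\Delta$.

By Lemma \ref{lem:upper}, the general member of each of these components has total delta
invariant at least $\Delta/(e-3)$. By upper semicontinuity the same holds for all their
members, hence for all curves near $G$. A reduced curve has no local--to--global
obstructions, since $H^2(G,T_G)=0$. Thus every deformation of $C$ is induced by a
deformation of $G$. As $G$ is smooth elsewhere, this proves the bound.

It remains to study the sign of $\Delta$. Put $q=\sum_iq_i$. Then
$a\leq q\max_v(k_v+1)$. Since $\fm^k\subset\cF(kE)$, formula \eqref{eq:delta} gives
$\delta\geq kq-\dim\cO/\fm^k$ for every $k$. Hence $\delta/q\to\infty$ as $q\to\infty$,
uniformly in $\tau$. So $\Delta>0$ for large $q$, and there are only finitely many types
with bounded $q$.
\end{proof}

\begin{exam}
Let $X=\CC^4$, let $\pi$ be the blow up of the origin and let $p$ be the identity. The
general curve of type $\tau$ has multiplicity $q=\sum_iq_i$, and $a=4q$. Taking $Z=6E$
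gives $\delta\geq6q-126$, so $\Delta\geq2q-121$. Thus a general curve of multiplicity
$q\geq61$ in $\CC^4$ is not smoothable, whatever the multiplicities of its branches.

More generally, if $X$ is smooth of dimension $n\geq4$, then $e=n$ and no deformation
lowers the total delta invariant by more than $a/(n-3)$. As $q\to\infty$, the proportion
of $\delta$ that can be removed by deforming the general curve tends to zero.
\end{exam}

\end{document}
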